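\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Polymatroidal sums of products of ideals of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $K$ be a field and $L_1,\dots,L_n$ ideals generated by linear forms in a polynomial ring $R$ over $K$. Conca and Herzog \cite[Theorem 3.1]{CH} proved that $L_1\cdots L_n$ has a linear resolution, and asked whether it has linear quotients. This product is obtained from a polymatroidal ideal by substituting linear forms for the variables. Since such substitutions can destroy a linear resolution (Example \ref{bad}), one would like to know which sums of products of the $L_i$ behave as well as a single product. Our main result is that
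\begin{equation}\label{sum}
\sum_{b\in B,\ \nu(b)\le s} L_1^{b_1}\cdots L_n^{b_n}
\end{equation}
has linear quotients whenever $B$ is the set of bases of a discrete polymatroid, $\nu\colon B\to\RR$ is M-convex in the sense of Murota, and $s\in\RR$. No assumption is made on the field or on the position of the $L_i$. The theorem of Conca and Herzog is the linearity of the resolution when $B$ has one element.

For a single product, Conca and Tsakiris \cite{CT} obtained linear quotients over an infinite field, using generic bases of the $L_i$. They also treated certain subideals defined by those bases, which we do not consider. Burity, Toh\u aneanu and Xie \cite{BTX} proved that the $a$-fold products of a list of linear forms generate an ideal with a linear resolution; this corresponds to a uniform matroid. For $\nu=0$ and any $B$, the linearity of the resolution alone is within reach of the approximation method of Derksen and Sidman \cite{DS}. It can also be extracted, together with a primary decomposition, from the vanishing theorems of Eur, Fink and Larson \cite{EFL} for wonderful varieties. Those two consequences are therefore not the point of this paper. What we add are the linear quotients, the arbitrary M-convex function, and the results on syzygies and the converses described below.

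Section 1 collects facts on M-convex functions. In Section 2 we prove a membership criterion in terms of valuations. Its proof carries the induction of \cite[Lemma 3.2]{CH} over to a valued field.

The main result is Theorem \ref{main} in Section 3. We compute all the successive colon ideals from the matroid of the linear forms, see \ref{colon}. In particular a product of ideals of linear forms has linear quotients over every field, for all choices of bases and every monomial order.

In Section 4 we show that substituting linear forms in a polymatroidal ideal induces a surjection on all $\Tor$ modules. It follows that the Rees algebra of the resulting ideal is of fiber type. For $a$-fold products of $n$ linear forms this was conjectured in \cite{BTX}. It was known for hyperplane arrangements with $a=n-1$ \cite{GST}, and for line arrangements with $a=n-2$ \cite{BTX}.

The last section contains converses. A monomial ideal is polymatroidal if and only if it has a linear resolution after every substitution of its variables by linear forms or by $1$. This includes a proof of the conjecture of Bandari and Herzog \cite[Conjecture 2.9]{BH} on monomial localizations, of which special cases appear in \cite{BH,MN}. We also show that M-convexity is the exact hypothesis on $\nu$, once linear functions may be added to it.

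\section{Generalities}

Throughout, $R=K[x_1,\dots,x_r]$ has graded maximal ideal $\mm$, and $S=K[y_1,\dots,y_n]$. The unit vectors of $\NN^n$ are $\eps_1,\dots,\eps_n$. For $A\subseteq[n]=\{1,\dots,n\}$ and $b\in\NN^n$ we put $b(A)=\sum_{i\in A}b_i$. A nonempty set $B\subset\NN^n$ has \emph{degree} $d$ if $b([n])=d$ for all $b\in B$. Its \emph{support} is the set of all $e$ with $b_e>0$ for some $b\in B$. Given linear forms $\ell_1,\dots,\ell_n\in R$, we write
\[
I(B)=(y^b: b\in B)\subseteq S,\qquad J(B)=(\ell^b:b\in B)\subseteq R,
\]
where $\ell^b=\prod_i\ell_i^{b_i}$. We set $I_A=(\ell_i:i\in A)$ and denote its height by $\rk A$.

An ideal has \emph{linear quotients} if it has a minimal system of generators $g_1,\dots,g_k$ such that each $(g_1,\dots,g_{i-1}):g_i$ is generated by linear forms. If the $g_i$ have the same degree, it then has a linear resolution \cite[Lemma 4.1]{CH}. The zero ideal and the unit ideal are considered to have both properties. We also use that $\reg M=\max\{i+j: H^i_\mm(M)_j\ne0\}$.

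\begin{definition}[\cite{M}]
Let $B$ have degree $d$. A function $\nu\colon B\to\RR$ is \emph{M-convex} if for all $b,c\in B$ and all $i$ with $b_i>c_i$ there is $j$ with $b_j<c_j$ such that $b'=b-\eps_i+\eps_j$ and $c'=c+\eps_i-\eps_j$ lie in $B$, and
\[
\nu(b')+\nu(c')\le\nu(b)+\nu(c).
\]
\end{definition}

By the symmetric exchange theorem \cite[Theorem 4.1]{HH}, the zero function on $B$ is M-convex if and only if $I(B)$ is a polymatroidal ideal. We then call $B$ \emph{polymatroidal}. On such a set all linear functions are M-convex, and so is, for instance, $\sum_i b_i^2$. The following operations preserve M-convexity, provided the new domain is nonempty.
\begin{itemize}
\item[(i)] Adding a linear function $w\cdot b$.
\item[(ii)] Restricting to $\{b\in B:b_e=0\}$, or passing to the function $\nu_e(a)=\nu(a+\eps_e)$ on $B_e=\{a\in\NN^n:a+\eps_e\in B\}$.
\item[(iii)] Forming $\nu(b)+\nu'(b')$ on $B\times B'$, where $\nu'$ is M-convex on $B'$.
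\item[(iv)] Forming $\nu\circ\pi$ on $\pi^{-1}(B)$, where $\pi\colon\NN^N\to\NN^n$ adds up the coordinates in each of the $n$ blocks of a partition of $[N]$.
\end{itemize}
The first three are immediate. For (iv), let $b_i>c_i$. If the block of $i$ contains some $j$ with $b_j<c_j$, use this $j$. Otherwise apply the exchange property to $\pi(b)$, $\pi(c)$ and the block of $i$, and choose $j$ with $b_j<c_j$ in the block it provides.

The next two lemmas are standard in discrete convex analysis \cite{F,M}. We include the short proofs.

\begin{lemma}\label{convex}
Let $\nu$ be M-convex on $B$.
\begin{itemize}
\item[(a)] If $\nu(u)\le\nu(u-\eps_i+\eps_j)$ whenever $u-\eps_i+\eps_j\in B$, then $u\in B$ minimizes $\nu$.
\item[(b)] Suppose that some minimizer $c$ of $\nu$ has $c_e>0$. Then for every $b\in B$ there is $j$ with $b_j>0$, $b-\eps_j\in B_e$ and $\nu_e(b-\eps_j)\le\nu(b)$.
\item[(c)] There is $w\in\RR^n$ such that the set of minimizers of $\nu(b)-w\cdot b$ has the same support as $B$.
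\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise choose $b$ with $\nu(b)<\nu(u)$ and $\sum_i|b_i-u_i|$ minimal. An exchange between $u$ and $b$ gives $u',b'$ with $\nu(u')+\nu(b')\le\nu(u)+\nu(b)$. Then $\nu(b')\le\nu(b)$ and $b'$ is closer to $u$, a contradiction.

(b) If $b_e>0$, take $j=e$. Otherwise exchange between $c$ and $b$ at the index $e$, and use $\nu(c-\eps_e+\eps_j)\ge\nu(c)$.

(c) Let $p$ be the barycenter of $B$. Write $p=\sum\lambda_bb$ as a convex combination with $\sum\lambda_b\nu(b)$ minimal. By linear programming duality there is $w$ such that each $b$ with $\lambda_b>0$ minimizes $\nu(b)-w\cdot b$. If $e$ is in the support of $B$, then $p_e>0$, so one of these $b$ has $b_e>0$.
\end{proof}

For a set $B$ of degree $d$ we define $f_B(A)=\min\{b(A):b\in B\}$.

\begin{lemma}\label{greedy}
Let $B$ be polymatroidal and $f=f_B$. For every chain of subsets of $[n]$ there is $b\in B$ with $b(A)=f(A)$ for all $A$ in the chain. Moreover $f(A)+f(A')\le f(A\cap A')+f(A\cup A')$ for all $A,A'$.
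\end{lemma}

\begin{proof}
Choose $b$ minimizing the sum of the $b(A)$ over the chain. If $b(A)>f(A)$ for a member $A$, then \ref{convex}(a) gives $b-\eps_i+\eps_j\in B$ with $i\in A$, $j\notin A$. This move increases no term of the sum and decreases one, which is impossible. For the inequality use the chain $A\cap A'\subseteq A\cup A'$.
\end{proof}

\section{A valuative criterion}

In this section $K$ is infinite. Let $\KK$ be the field of Hahn series $\sum_{s\in\RR}c_st^s$ with $c_s\in K$ and well-ordered support. Its valuation $\val$ is the least exponent that occurs, and $\OO=\{\lambda:\val\lambda\ge0\}$. A basis $z_1,\dots,z_r$ of the linear forms of $\KK[x]=\KK[x_1,\dots,x_r]$ and a vector of weights $\omega\in\RR^r$ define a \emph{monomial valuation}
\[
\alpha\Big(\sum_c\lambda_cz^c\Big)=\min_c\{\val\lambda_c+\omega\cdot c\},\qquad \alpha(0)=\infty.
\]
One has $\alpha(gh)=\alpha(g)+\alpha(h)$ and $\alpha(g+h)\ge\min\{\alpha(g),\alpha(h)\}$. Hence any monomial valuation with value at least $\omega_i$ on each $z_i$ is at least $\alpha$ everywhere.

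All results on linear quotients will be derived from the following statement.

\begin{theorem}\label{valuative}
Let $\nu$ be M-convex on a set $B$ of degree $d$, and let $\ell_1,\dots,\ell_n\in\KK[x]$ be linear forms. A form $g$ of degree $d$ belongs to $\Lambda=\sum_{b\in B}\OO\,t^{\nu(b)}\ell^b$ if and only if
\begin{equation}\label{test}
\alpha(g)\ge\varphi(\alpha):=\min_{b\in B}\{\nu(b)+\alpha(\ell^b)\}
\end{equation}
for all monomial valuations $\alpha$.
\end{theorem}

We first construct a sufficiently general linear form. The choice of an extremal basis below is the usual one for valuated matroids \cite{DW}.

\begin{lemma}\label{general}
Let $r\geq 1$, and suppose that the $\ell_e$ with $e\in E$ span $\KK[x]_1$. Then there is a nonzero $x=\sum_{e\in E}c_e\ell_e$, $c_e\in K$, with the following property. For every monomial valuation $\alpha$ there is a monomial valuation $\alpha'\le\alpha$ such that
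\[
\alpha'(\ell_e)=\alpha(\ell_e)\ \text{ for } e\in E,\qquad \alpha'(x)=\min_{e\in E}\alpha(\ell_e).
\]
\end{lemma}

\begin{proof}
For each basis $z_1,\dots,z_r$ chosen among the $\ell_e$, write $\ell_e=\sum_i\lambda_{ei}z_i$. We require that $\val(\sum_ec_e\lambda_{ei})=\min_e\val\lambda_{ei}$ for all these bases and all $i$. This excludes finitely many hyperplanes of $K^E$, so suitable $c_e$ exist, and $x\neq0$.

Given $\alpha$, take such a basis for which $\sum_i\alpha(z_i)-\val\det(z)$ is maximal, the determinant being taken with respect to $x_1,\dots,x_r$. Let $\alpha'$ be defined by this basis and the weights $\alpha(z_i)$. Then $\alpha'\le\alpha$. If $\lambda_{ei}\ne0$, replacing $z_i$ by $\ell_e$ multiplies the determinant by $\lambda_{ei}$. Maximality gives $\alpha(\ell_e)\le\val\lambda_{ei}+\alpha(z_i)$, and hence $\alpha(\ell_e)\le\alpha'(\ell_e)$. Finally,
\[
\alpha'(x)=\min_i\min_e\{\val\lambda_{ei}+\alpha(z_i)\}=\min_e\alpha'(\ell_e).\qedhere
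\]
\end{proof}

\begin{proof}[Proof of \ref{valuative}]
The elements of $\Lambda$ clearly satisfy (\ref{test}). We prove the converse by induction on $d+r$. It is trivial if $d=0$. If all $\ell^b$ vanish, then $\varphi=\infty$ and $g=0$. So let $d,r\ge1$ and assume that $\varphi$ is finite. Let $E$ be the support of $B$.

Suppose that the $\ell_e$, $e\in E$, lie in the span of $z_1,\dots,z_{r-1}$ for some basis $z_1,\dots,z_r$. Letting the weight of $z_r$ tend to $-\infty$ in (\ref{test}), we see that $g$ does not involve $z_r$. Every monomial valuation of $\KK[z_1,\dots,z_{r-1}]$ extends to one of $\KK[x]$, so induction applies. We may thus assume that these $\ell_e$ span $\KK[x]_1$.

Take $w$ as in \ref{convex}(c). Replacing $\ell_e$ by $t^{w_e}\ell_e$ and $\nu(b)$ by $\nu(b)-w\cdot b$ changes neither $\Lambda$ nor $\varphi$. Therefore we may assume that \ref{convex}(b) applies to every $e\in E$. Now choose $x=\sum c_e\ell_e$ as in \ref{general}.

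Let $\bar\alpha$ be a monomial valuation of $\KK[x]/(x)$, where $(x)$ is the ideal of this one linear form. Lift its basis, keep the weights, and add $x$ with weight $N$. The resulting valuations $\alpha_N$ satisfy $\lim_{N\to\infty}\alpha_N(h)=\bar\alpha(\bar h)$ for every polynomial $h$. Hence (\ref{test}) holds modulo $x$. By induction $g$ is congruent modulo $x$ to an element of $\Lambda$. Subtracting that element preserves (\ref{test}), so we may assume $g=xh$ with $h$ of degree $d-1$.

Fix $e\in E$ and a monomial valuation $\alpha$, and put $\mu=\min_{i\in E}\alpha(\ell_i)$. With $\alpha'$ as in \ref{general} we have $\varphi(\alpha')=\varphi(\alpha)$, and so
\[
\alpha(h)\ge\alpha'(h)=\alpha'(g)-\mu\ge\varphi(\alpha)-\mu .
\]
Let $b$ attain the minimum $\varphi(\alpha)$, take $j$ as in \ref{convex}(b), and set $a=b-\eps_j\in B_e$. Then
\[
\nu_e(a)+\alpha(\ell^a)\le\nu(b)+\alpha(\ell^b)-\alpha(\ell_j)\le\varphi(\alpha)-\mu\le\alpha(h).
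\]
Thus $h$ satisfies (\ref{test}) for $\nu_e$. By induction $h\in\sum_{a\in B_e}\OO\,t^{\nu_e(a)}\ell^a$, whence $\ell_eh\in\Lambda$. It follows that $g=\sum_ec_e\ell_eh\in\Lambda$.
\end{proof}

We return to nonzero linear forms $\ell_1,\dots,\ell_n\in R$ with coefficients in $K$. Set
\[
\TT=\{v\in\RR^n_{\ge0}: v_e\ge\min_{i\in A}v_i \text{ whenever } \ell_e\in I_A\}.
\]
This is the nonnegative part of the tropical linear space of the matroid of the $\ell_i$. It is a finite union of closed polyhedra and is stable under coordinatewise minimum.

Let $v\in\TT$. For $s>0$ put $A_s=\{e:v_e\ge s\}$. The ideals $I_{A_s}$ form a chain. We can therefore choose a basis $z_1,\dots,z_r$ of $R_1$ and weights $\omega_i\ge0$ such that
\begin{equation}\label{adapted}
I_{A_s}=(z_i:\omega_i\ge s)\qquad\text{for all } s>0.
\end{equation}
Call the corresponding monomial valuation $\alpha_v$. Since $\ell_e\in I_{A_s}$ if and only if $v_e\ge s$, we have $\alpha_v(\ell_e)=v_e$. Furthermore $\alpha_v\ge0$ on $R$, and the elements of $R$ of positive value form the ideal $(\ell_e:v_e>0)$.

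\begin{corollary}\label{member}
Let $\nu$ be M-convex on a set $B$ of degree $d$, let $s\in\RR$, and let $g\in R$ be a form of degree at least $d$. If
\[
\alpha_v(g)+s\ge\min_{b\in B}\{\nu(b)+v\cdot b\}\qquad\text{for all } v\in\TT,
\]
then $g\in(\ell^b:\nu(b)\le s)$.
\end{corollary}

\begin{proof}
Let $\deg g=d+k$ and let $C\subset\NN^r$ consist of all vectors of degree $k$. We apply \ref{valuative} to $t^sg$, to the function $(b,c)\mapsto\nu(b)$ on $B\times C$, and to the forms $\ell_1,\dots,\ell_n,x_1,\dots,x_r$. What has to be checked is
\[
\alpha(g)+s\ge\min_b\{\nu(b)+\alpha(\ell^b)\}+k\min_i\alpha(x_i).
\]
Adding a constant to all weights of $\alpha$ changes both sides by the same amount, so we may assume $\min_i\alpha(x_i)=0$. Then $v=(\alpha(\ell_e))_e$ belongs to $\TT$. By (\ref{adapted}) we have $\alpha(z_i)\ge\omega_i$, so that $\alpha\ge\alpha_v$. The inequality now follows from the hypothesis.

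Consequently $t^sg=\sum\lambda_{bc}t^{\nu(b)}\ell^bx^c$ with $\lambda_{bc}\in\OO$. Compare the coefficients of $t^s$: the terms with $\nu(b)>s$ contribute nothing.
\end{proof}

\section{Linear quotients}

From now on $K$ is arbitrary. This section is devoted to our main result.

\begin{theorem}\label{main}
Let $L_1,\dots,L_n\subset R$ be ideals generated by linear forms, let $\nu$ be M-convex on a set $B\subset\NN^n$ of degree $d$, and let $s\in\RR$. Then
\[
J=\sum_{b\in B,\ \nu(b)\le s}L_1^{b_1}\cdots L_n^{b_n}
\]
has linear quotients. In particular $\reg J=d$ if $J\ne0$.
\end{theorem}

The theorem comes from a formula for the colon ideals. Let $\ell_1,\dots,\ell_n$ be nonzero linear forms. For $u\in B$ define
\begin{align*}
\TT_u&=\{v\in\TT: \nu(u)+v\cdot u\le\nu(b)+v\cdot b\text{ for all }b\in B\},\\
F(u)&=\{e: v_e>0\text{ for all }v\in\TT_u\}.
\end{align*}

\begin{proposition}\label{colon}
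If $\nu$ is M-convex and $u\in B$, then
\[
(\ell^b:\nu(b)<\nu(u)):\ell^u=
\begin{cases}R&\text{if }\TT_u=\emptyset,\\ I_{F(u)}&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
The statement is unaffected by field extension, so let $K$ be infinite. Write $J'=(\ell^b:\nu(b)<\nu(u))$. The function
\[
\delta(v)=\nu(u)+v\cdot u-\min_b\{\nu(b)+v\cdot b\}
\]
is nonnegative on $\TT$ and vanishes exactly on $\TT_u$. Let $g=1$ if $\TT_u=\emptyset$, and otherwise let $g=\ell_e$ with $e\in F(u)$. Then $\alpha_v(g)+\delta(v)$, which equals $\delta(v)$ or $v_e+\delta(v)$, is positive on $\TT$. It is linear on each of finitely many closed polyhedra covering $\TT$, so it attains its infimum $\eta$, and $\eta>0$. Thus
\[
\alpha_v(g\ell^u)+\nu(u)-\eta\ge\min_b\{\nu(b)+v\cdot b\}\qquad\text{for all } v\in\TT .
\]
By \ref{member} we get $g\ell^u\in J'$. This proves the inclusion $\supseteq$.

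For the other inclusion assume $\TT_u\ne\emptyset$. Apply \ref{convex}(a) to the functions $\nu(b)+v\cdot b$. It shows that $\TT_u$ is cut out in $\TT$ by the inequalities
\[
v_i-v_j\le\nu(u-\eps_i+\eps_j)-\nu(u)\qquad(u-\eps_i+\eps_j\in B).
\]
Hence $\TT_u$ is stable under coordinatewise minimum, and it contains a vector $v$ whose positive coordinates are exactly those in $F(u)$. If $\nu(b)<\nu(u)$, then $v\cdot b>v\cdot u$. So $\alpha_v>v\cdot u$ on $J'$. Therefore $g\ell^u\in J'$ forces $\alpha_v(g)>0$, that is, $g\in I_{F(u)}$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Choose linear generators of the $L_i$. By operation (iv) of Section 1 we may assume $L_i=(\ell_i)$, and by (ii) we may discard the $\ell_i$ that are zero. After adding a small general linear function to $\nu$ and adjusting $s$, the set $\{b:\nu(b)\le s\}$ is unchanged and $\nu$ is injective. List the $\ell^u$ with $\nu(u)\le s$ by increasing $\nu(u)$. By \ref{colon}, those with $\TT_u=\emptyset$ are redundant. The remaining ones are linearly independent, and their successive colon ideals are the $I_{F(u)}$.
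\end{proof}

The proof gives more precise information.

\begin{corollary}\label{betti}
Let $\ell_1,\dots,\ell_n$ be nonzero linear forms.
\begin{itemize}
\item[(a)] Let $B$ be polymatroidal. List the $\ell^b$, $b\in B$, according to any monomial order of $S$, and omit each one that is a linear combination of earlier ones. The resulting generators of $J(B)$ have linear quotients.
\item[(b)] Let $\nu$ be injective and M-convex, and let $J=(\ell^b:\nu(b)\le s)$. Then
\[
\sum_i\beta_i(J)\,q^i=\sum_{\nu(u)\le s,\ \TT_u\ne\emptyset}(1+q)^{\rk F(u)} .
\]
In particular the Betti numbers depend on $K$ and the $\ell_i$ only through the matroid of the $\ell_i$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) On the finite set $B$ a monomial order is induced by a linear function.

(b) Each new generator gives an exact sequence
\[
0\to J'\to J''\to (R/I_{F(u)})(-d)\to0
\]
of modules with $d$-linear resolutions. Betti numbers are additive on such sequences.
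\end{proof}

For $J=L_1\cdots L_n$, part (a) answers \cite[Question 4.4]{CH} without the infinite field and the generic bases of \cite{CT}. This special case is closely related to the Gr\"obner basis results of \cite{CDG}, and the combinatorial invariance of its Betti numbers is due to Derksen \cite{D}. Note also that, by operation (iii), an ideal of the form (\ref{sum}) keeps that form when it is multiplied by an ideal of linear forms, or by any $J(B')$ with $B'$ polymatroidal. So the regularity is additive on these products.

\begin{example}
Let $(\ell_1,\ell_2,\ell_3,\ell_4)=(x,z,x,y)$ in $K[x,y,z]$, let $I(B)=(y_1,y_2)(y_3,y_4)$, and let $\nu(b)=2b_2+b_4$. The generators come in the order $x^2,xy,xz,yz$. For $u=\eps_2+\eps_3$ the set $\TT_u$ is given by $v\ge0$, $v_1=v_3$, $v_1\ge v_2+2$ and $v_4\ge v_3-1$. Hence $F(u)=\{1,3,4\}$, in agreement with $(x^2,xy):xz=(x,y)$. Before the substitution the corresponding colon ideal is just $(y_1)$. Thus the colon ideals are not simply the images of the monomial ones.
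\end{example}

\begin{example}\label{bad}
The ideal $(a^2b,abc,bcd,cd^2)(e,f)$ of $K[a,\dots,f]$ has a linear resolution, being a product of two such ideals in disjoint sets of variables. The substitution $e\mapsto b$, $f\mapsto c$ turns it into an ideal generated in degree $4$ with regularity $5$, by \cite[Example 2.1]{CH}.
\end{example}

The criterion also gives a quick proof of the primary decomposition, which we need in Section 5. It contains \cite[Lemma 3.2]{CH} and the decomposition in \cite{BTX}; compare \cite[Theorem A]{EFL}.

\begin{proposition}\label{primary}
If $B$ is polymatroidal and the $\ell_i$ are nonzero, then
\[
J(B)=\bigcap_{\emptyset\ne A\subseteq[n]}I_A^{f_B(A)}.
\]
\end{proposition}

\begin{proof}
The inclusion $\subseteq$ is clear, and we may assume $K$ infinite. Let $g\ne0$ be a form in the intersection. Taking $A=[n]$ shows $\deg g\ge d$. Let $v\in\TT$, and choose by \ref{greedy} an element $b\in B$ with $b(A_s)=f_B(A_s)$ for all $s>0$. By (\ref{adapted}), every monomial $z^c$ occurring in $g$ satisfies $\sum_{\omega_i\ge s}c_i\ge b(A_s)$. Integrating over $s>0$ gives $\omega\cdot c\ge v\cdot b$. So $\alpha_v(g)\ge v\cdot b$, and \ref{member} applies with $\nu$ and the threshold both equal to $0$.
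\end{proof}

\section{Syzygies and Rees algebras}

In this section $B$ is polymatroidal of degree $d$, and $\ell_1,\dots,\ell_n$ are arbitrary linear forms, possibly zero. Let $T_b$, $b\in B$, be a basis of a free $R$-module mapping onto $J(B)$ by $T_b\mapsto\ell^b$. The kernel contains the \emph{exchange relations}
\[
\ell_iT_{a+\eps_j}-\ell_jT_{a+\eps_i}\qquad(a+\eps_i,\ a+\eps_j\in B).
\]
We will show that the substitution $y_i\mapsto\ell_i$ creates no new minimal syzygies.

\begin{theorem}\label{tor}
\begin{itemize}
\item[(a)] The natural map $\Tor_i^S(I(B),K)\to\Tor_i^R(J(B),K)$ is surjective for all $i$. In particular $\beta_i(J(B))\le\beta_i(I(B))$.
\item[(b)] The relations among the $\ell^b$ are generated by the relations with coefficients in $K$ and the exchange relations.
\end{itemize}
\end{theorem}

Put $J=J(B)$. For a nonzero linear form $x$, set $N=(J:x)/J$ and $J'=(J+(x))/(x)\subseteq R/(x)$. Multiplication by $x$ gives an exact sequence
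\begin{equation}\label{cut}
0\to N(-1)\to J/xJ\to J'\to0 .
\end{equation}
The essential step is the next bound, in which $x$ is not assumed to be general. Its proof uses approximating ideals in the manner of \cite{DS}.

\begin{proposition}\label{annihilator}
One has $\reg N\le d-1$.
\end{proposition}

\begin{proof}
We may assume $K$ infinite, and we use induction on $d+r$. The cases $d=0$ and $r=1$ are clear, so let $d\ge1$ and $r\ge2$. Let $E$ be the support of $B$ and $V$ the span of the $\ell_e$, $e\in E$. If $x\notin V$, then $N=0$. If $x\in V\ne R_1$, then $N$ is extended from the smaller polynomial ring $K[V]$ and induction applies. So assume $V=R_1$. We must show that $H^i_\mm(N)_j=0$ whenever $i+j\ge d$.

By \ref{main}, $\reg J/xJ\le d$. Moreover $H^0_\mm(J')=0$, since $r\ge2$. For $i=0,1$ the sequence (\ref{cut}) therefore embeds $H^i_\mm(N)_j$ in $H^i_\mm(J/xJ)_{j+1}=0$.

Now let $i\ge2$. For $e\in E$ put $J_e=J(B_e)$ and $N_e=(J_e:x)/J_e$. By \ref{convex}(b) with $\nu=0$ we have
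\[
\ell_eJ_e\subseteq J\subseteq J_e .
\]
So multiplication by $\ell_e$ on $N$ factors as $N\to N_e\to N(1)$. By induction $\reg N_e\le d-2$, whence $H^i_\mm(N_e)_{j-1}=0$. Since $V=R_1$, every linear form induces the zero map $H^i_\mm(N)_{j-1}\to H^i_\mm(N)_j$.

Choose a linear form $z$, not proportional to $x$, which lies in no associated prime of $R/J$ or $R/(J,x)$ other than $\mm$. Let $\bar N=((J,z):x)/(J,z)$. This is the module attached to the images of $J$ and $x$ in $R/(z)$, so $\reg\bar N\le d-1$ by induction. Apply the snake lemma to multiplication by $x$ on $R/J\xrightarrow{z}R/J\to R/(J,z)$. It shows that
\[
0\to N(-1)\xrightarrow{\ z\ }N\to\bar N\to0
\]
is exact after localization at any prime different from $\mm$. Its homology thus has finite length, and for $i\ge2$ we obtain an exact sequence
\[
H^i_\mm(N)_{j-1}\xrightarrow{\ z\ }H^i_\mm(N)_j\to H^i_\mm(\bar N)_j .
\]
The first map and the last term are zero. Hence the middle term is zero.
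\end{proof}

\begin{proof}[Proof of \ref{tor}]
Both assertions hold when $R=S$ and $\ell_i=y_i$. Indeed $I(B)$ has a linear resolution, and a multihomogeneous linear relation among monomials is a sum of binomial ones. The map $S\to R$ is a composition of reductions modulo nonzero linear forms, followed by an adjunction of variables. The last step is harmless. So it suffices to pass from $J\subseteq R$ to $J'\subseteq R'=R/(x)$.

We have $\Tor_i^R(J,K)=\Tor_i^{R'}(J/xJ,K)$. By \ref{main}, $\Tor_i^{R'}(J',K)$ is concentrated in degree $d+i$. By \ref{annihilator}, $\Tor_{i-1}^{R'}(N(-1),K)$ vanishes in that degree. The long exact sequence of (\ref{cut}) now gives (a).

For (b), the relations of $J$ reduce modulo $x$ to a presentation of $J/xJ$. By \ref{annihilator} the submodule $N(-1)$ is generated in degree $d$. So only relations with coefficients in $K$ have to be added to present $J'$.
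\end{proof}

An ideal generated in one degree is of \emph{fiber type} if its Rees algebra is defined by the equations of its symmetric algebra and those of its special fiber. For polymatroidal ideals this property is due to Herzog, Hibi and Vladoiu \cite{HHV}.

\begin{corollary}\label{fiber}
Let $J_k=J(B_k)$, $k=1,\dots,p$, where each $B_k$ is a polymatroidal set with its own list of linear forms in $R$. The kernel of
\[
R[T_{k,b}:1\le k\le p,\ b\in B_k]\to R[J_1t_1,\dots,J_pt_p],\qquad T_{k,b}\mapsto\ell^bt_k,
\]
is generated by its intersection with $K[T]$ and the exchange relations of the $J_k$. In particular every $J(B)$ is of fiber type.
\end{corollary}

\begin{proof}
Fix a multidegree $m=(m_1,\dots,m_p)$ in the variables $T$, and let $B$ be the Cartesian product of $m_k$ copies of $B_k$ for $k=1,\dots,p$. Then $B$ is polymatroidal and $J(B)=J_1^{m_1}\cdots J_p^{m_p}$. The map $\bigoplus_{b\in B}RT_b\to J(B)$ factors through a surjection onto $R[T]_m$. So the kernel in degree $m$ is generated by the images of the relations in \ref{tor}(b). Those with coefficients in $K$ map into $K[T]$. In an exchange relation of $B$ the indices $i,j$ belong to the same factor, because each factor has a fixed degree. Its image is therefore a monomial in $T$ times an exchange relation of some $J_k$.
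\end{proof}

Taking for $B$ the set of all $0/1$ vectors of degree $a$, we obtain the conjecture stated in the introduction of \cite{BTX}.

\begin{corollary}
For any linear forms $\ell_1,\dots,\ell_n$ and $1\le a\le n$, the ideal $(\ell_{i_1}\cdots\ell_{i_a}:i_1<\dots<i_a)$ is of fiber type.
\end{corollary}

\section{Characterizations of polymatroidal ideals}

We finally show that the hypotheses made above are forced by the conclusions. A \emph{monomial localization} of a monomial ideal is obtained by setting some of the variables, possibly none, equal to $1$. The unit ideal counts as polymatroidal.

\begin{theorem}\label{converse}
For a nonzero monomial ideal $I\subseteq S$ the following are equivalent:
\begin{itemize}
\item[(a)] $I$ is polymatroidal;
\item[(b)] whenever each $y_i$ is replaced by $1$ or by a linear form of a polynomial ring $R$, the image of $I$ generates an ideal with a linear resolution;
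\item[(c)] all monomial localizations of $I$ have a linear resolution.
\end{itemize}
\end{theorem}

The implication from (c) to (a) is the conjecture of Bandari and Herzog. The last part of the proof is an uncrossing argument of the kind used for crossing supermodular functions, see \cite{F}.

\begin{proof}
Monomial localizations of polymatroidal ideals are polymatroidal \cite[Corollary 3.2]{HRV}. So (a) implies (b) by \ref{main}, and (b) obviously implies (c).

Assume (c). We use induction on $n$, the case $n\le1$ being trivial. Write $I=I(B)$ with $B$ of degree $d$, and set $f=f_B$. Let $I^{(k)}$ be obtained from $I$ by setting $y_k=1$. It satisfies (c), so it is polymatroidal by induction, and its function $f$ is the restriction of ours to the subsets of $[n]\setminus\{k\}$. From \ref{greedy} we get
\begin{equation}\label{cross}
f(A)+f(A')\le f(A\cap A')+f(A\cup A')\qquad\text{if }A\cup A'\ne[n].
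\end{equation}
Since $\reg I=d$, the ideal $I$ agrees in degree $d$ with its saturation $\bigcap_kI^{(k)}S$. Applying \ref{primary} to each $I^{(k)}$, we conclude that
\begin{equation}\label{ineq}
B=\{b\in\NN^n: b([n])=d,\ b(A)\ge f(A)\text{ for all }A\subsetneq[n]\}.
\end{equation}

Let $b,c\in B$ and $b_i>c_i$, and set $D=\{j:b_j<c_j\}$. Suppose that $b-\eps_i+\eps_j\notin B$ for all $j\in D$. Call $A\subsetneq[n]$ \emph{tight} if $i\in A$ and $b(A)=f(A)$. By (\ref{ineq}), each $j\in D$ lies outside some tight set. Choose tight sets $A_1,\dots,A_m$ whose complements $X_1,\dots,X_m$ cover $D$, with $m$ minimal.

If $A,A'$ are tight and $A\cup A'\ne[n]$, then (\ref{cross}) gives
\[
b(A\cap A')+b(A\cup A')=f(A)+f(A')\le f(A\cap A')+f(A\cup A'),
\]
so $A\cap A'$ is tight. By the minimality of $m$, the $X_k$ are therefore pairwise disjoint. We have $c(X_k)\le d-f(A_k)=b(X_k)$, and hence $c(X)\le b(X)$ for $X=\bigcup_kX_k$. On the other hand $X$ contains $D$ and does not contain $i$. Thus $b([n]\setminus X)>c([n]\setminus X)$, that is, $b(X)<c(X)$. This contradiction proves the exchange property.
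\end{proof}

For the function $\nu$ the converse follows from two known results. An ideal generated by monomials of one degree is polymatroidal if it has linear quotients in the lexicographic order for every ordering of the variables \cite{BR}. A function $\nu$ on a finite set is M-convex if the set of minimizers of $\nu(b)+w\cdot b$ is polymatroidal for every $w$ \cite[Theorem 6.30]{M}.

\begin{proposition}
Let $B$ have degree $d$. For $\nu\colon B\to\RR$ the following are equivalent:
\begin{itemize}
\item[(a)] $\nu$ is M-convex;
\item[(b)] for all $w\in\RR^n$, $s\in\RR$ and all linear forms $\ell_1,\dots,\ell_n$, the ideal $(\ell^b:\nu(b)+w\cdot b\le s)$ has a linear resolution.
\end{itemize}
\end{proposition}

\begin{proof}
By \ref{main}, (a) implies (b). Assume (b), take $\ell_i=y_i$, and let $B'$ be the set of minimizers of $\nu(b)+w\cdot b$ for some $w$. Order $B'$ lexicographically with respect to any ordering of the variables. This order is induced by a linear function $w'$. For small $\eta>0$ its initial segments are sublevel sets of $\nu(b)+(w+\eta w')\cdot b$ on $B$, so they generate ideals with linear resolutions. If $I'\subset I'+(y^u)$ are two consecutive ones, their quotient $(S/(I':y^u))(-d)$ has regularity at most $d$. Hence $I':y^u$ is generated by variables. The two quoted results now show that $B'$ is polymatroidal and that $\nu$ is M-convex.
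\end{proof}

One classification problem is not settled by these results.

\begin{question}
Which monomial ideals have a linear resolution after every substitution of their variables by linear forms, the value $1$ not being allowed? By \ref{main} all sublevel sets of M-convex functions give such ideals. By \ref{bad} it is not enough that the ideal itself has a linear resolution.
\end{question}

\begin{thebibliography}{HHV}

\bibitem[BH]{BH} S.~Bandari, J.~Herzog, \emph{Monomial localizations and polymatroidal ideals}, European J. Combin. 34 (2013); arXiv:1206.3069.

\bibitem[BR]{BR} S.~Bandari, R.~Rahmati-Asghar, \emph{On the polymatroidal property of monomial ideals with a view towards orderings of minimal generators}, arXiv preprint (2018).

\bibitem[BTX]{BTX} R.~Burity, \c S.~Toh\u aneanu, Y.~Xie, \emph{Ideals generated by $a$-fold products of linear forms have linear graded free resolution}, arXiv:2004.07430.

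\bibitem[CDG]{CDG} A.~Conca, E.~De Negri, E.~Gorla, \emph{Cartwright--Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra 2 (2018).

\bibitem[CH]{CH} A.~Conca, J.~Herzog, \emph{Castelnuovo--Mumford regularity of products of ideals}, Collect. Math. 54 (2003); arXiv:math/0210065.

\bibitem[CT]{CT} A.~Conca, M.~C.~Tsakiris, \emph{Resolution of ideals associated to subspace arrangements}, arXiv:1910.01955.

\bibitem[D]{D} H.~Derksen, \emph{Hilbert series of subspace arrangements}, J. Pure Appl. Algebra 209 (2007).

\bibitem[DS]{DS} H.~Derksen, J.~Sidman, \emph{Castelnuovo--Mumford regularity by approximation}, Adv. Math. 188 (2004); arXiv:math/0211279.

\bibitem[DW]{DW} A.~Dress, W.~Wenzel, \emph{Valuated matroids}, Adv. Math. 93 (1992).

\bibitem[EFL]{EFL} C.~Eur, A.~Fink, M.~Larson, \emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

\bibitem[F]{F} S.~Fujishige, \emph{Submodular functions and optimization}, 2nd ed., Elsevier, 2005.

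\bibitem[GST]{GST} M.~Garrousian, A.~Simis, \c S.~Toh\u aneanu, \emph{A blowup algebra of hyperplane arrangements}, arXiv:1701.03470.

\bibitem[HH]{HH} J.~Herzog, T.~Hibi, \emph{Discrete polymatroids}, J. Algebraic Combin. 16 (2002).

\bibitem[HHV]{HHV} J.~Herzog, T.~Hibi, M.~Vladoiu, \emph{Ideals of fiber type and polymatroids}, Osaka J. Math. 42 (2005).

\bibitem[HRV]{HRV} J.~Herzog, A.~Rauf, M.~Vladoiu, \emph{The stable set of associated prime ideals of a polymatroidal ideal}, J. Algebraic Combin. 37 (2013).

\bibitem[MN]{MN} A.~Mafi, D.~Naderi, \emph{A note on linear resolution and polymatroidal ideals}, arXiv:1810.07582.

\bibitem[M]{M} K.~Murota, \emph{Discrete convex analysis}, SIAM, 2003.

\end{thebibliography}
\end{document}
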